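\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\AST}{A_{\mathrm{ST}}}
\newenvironment{enum}{\begin{enumerate}[i)]}{\end{enumerate}}
\newcommand{\step}[1]{\par\noindent\emph{#1}\ }

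\title[Local STCMC foliations]{A short construction of local space-time constant mean curvature foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Metzger and Pe\~nuela Diaz showed that a non-degenerate zero of a certain $1$-form on an initial data set is surrounded by a foliation by spheres of constant space-time mean curvature, provided a smallness condition holds at that point. We give a short proof which needs no smallness condition. The spheres come from one application of the implicit function theorem, in which the radius is allowed to be negative. A reflection symmetry then forces the center to be an even function of the radius, and the foliation property follows without further computation. We also prove the accompanying uniqueness and nonexistence results.
\end{abstract}

\maketitle

\section{Introduction and Results}

Foliations by spheres of prescribed mean curvature give a geometric meaning to the center of mass of an isolated gravitating system. Huisken and Yau \cite{HY} used spheres of constant mean curvature (CMC) for time symmetric data, and Cederbaum and Sakovich \cite{CS} extended this approach to general data by means of the space-time mean curvature. This paper concerns the local version of these foliations, in which the leaves shrink to a point.

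\subsection*{Surfaces of constant space-time mean curvature (STCMC)}
An initial data set $(M,g,k)$ consists here of a smooth Riemannian manifold of dimension $n+1\geq 2$ and a smooth symmetric $2$-tensor $k$. By a \emph{surface} we mean a smooth closed connected embedded hypersurface $S\subset M$. We write $B$ for its second fundamental form, $H=\tr B$ for its mean curvature, $P=\tr k-k(\nu,\nu)$ with $\nu$ a unit normal, and $\diam S$ for its diameter in $M$. The surface is \emph{STCMC} if $H^2-P^2$ is constant on it.

For $k=0$, Ye \cite{Ye} constructed a CMC foliation around each non-degenerate critical point of the scalar curvature, by a Lyapunov--Schmidt reduction. Related reductions were used by Pacard and Xu \cite{PX} and by Nardulli \cite{Nar} for small CMC spheres. They also give local foliations by surfaces of Willmore type \cite{IMM,LMS}, by critical surfaces of the Hawking energy \cite{Pen}, and by spheres of prescribed nonconstant mean curvature \cite{EFP}. Metzger and Pe\~nuela Diaz \cite{MP} carried Ye's argument over to the STCMC equation. Our purpose is to give a simpler proof of their theorem.

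\subsection{Results for STCMC foliations}

\begin{definition}[cf.\ \cite{Ye,MP}]
Let $\cF$ be a family of surfaces such that, for some $\Lambda>0$ and all $S\in\cF$,
\begin{equation}\label{regular}
 \sup_S|B|\cdot\diam S\leq\Lambda .
\end{equation}
We call $\cF$ a \emph{foliation regularly centered at $p$} if it is a smooth foliation of $U\setminus\{p\}$ for a connected open neighborhood $U$ of $p$. We call it a \emph{concentration regularly centered at $p$} if its members $S_r$, which may intersect, shrink to $p$ as $r\to0$.
\end{definition}

\begin{definition}[\cite{MP}]
With $(k^2)_{ij}=k_{il}g^{lm}k_{mj}$, the \emph{local STCMC $1$-form} is
\begin{equation*}
\begin{split}
 \AST=\frac n2\,d\Sc+\frac1{n+5}\Big[&d|k|^2+\frac{(n+1)(n+5)+1}{2}\,d(\tr k)^2\\
 &+4\diver(k^2)-2(n+4)\diver(\tr k\cdot k)\Big].
\end{split}
\end{equation*}
A point $p$ is a \emph{non-degenerate zero} of $\AST$ if $\AST(p)=0$ and $\nabla\AST(p)$ is invertible.
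\end{definition}

\begin{theorem*}[Existence]
Around each non-degenerate zero $p$ of $\AST$ there is a smooth foliation $\cF=\{S_r:r\in(0,\delta)\}$, regularly centered at $p$, by spheres with $\sqrt{H^2-P^2}=n/r$ on $S_r$. Each $S_r$ is a normal graph over a geodesic sphere of radius $r$.
\end{theorem*}

In \cite[Theorem 3.2]{MP} this is proved under the additional assumption
\begin{equation}\label{small}
 C(n)\,|(\nabla\AST)^{-1}|\,(|k|^2+|\Ric|)\,|k|\,|\nabla k|<1\quad\text{at }p.
\end{equation}
The assumption comes from an estimate for the speed at which the centers of the spheres leave $p$. We replace that estimate by a symmetry of the equation, which shows that the speed is zero. The proof is in Section~\ref{sec:existence} and uses no result of \cite{MP} or \cite{Ye}.

The companion statement \cite[Theorem 5.4]{MP} follows from the same expansion. We prove it in Section~\ref{sec:unique}, which is not needed for existence.

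\begin{theorem*}[Nonexistence and uniqueness]\
\begin{enum}
\item If $\AST(p)\neq0$, then no STCMC foliation or concentration is regularly centered at $p$.
\item Let $p$ be a non-degenerate zero of $\AST$, and let $\cF$ be as above with $\delta$ small. Then every STCMC foliation regularly centered at $p$ extends $\cF$ or is a restriction of $\cF$. In an STCMC concentration regularly centered at $p$, all members close enough to $p$ are leaves of $\cF$.
\end{enum}
\end{theorem*}

The paper \cite{MP} also has separate results on the constant expansion equations $H\pm P=n/r$. We do not consider those here.

\section{Preliminaries}

We use Ye's rescaled normal coordinates with a moving center \cite{Ye}. Fix a smooth orthonormal frame $\{e_i\}$ near $p$ and use it to identify the tangent spaces with $\R^{n+1}$. For small $\tau,y\in\R^{n+1}$ put
\[
 c(\tau)=\exp_p(\tau^ie_i),\qquad F_\tau(y)=\exp_{c(\tau)}(y^ie_i),
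\]
and let $g^\tau_{ij}$ and $k^\tau_{ij}$ be the components of $F_\tau^*g$ and $F_\tau^*k$. For small $r\in\R$ \emph{of either sign}, define on the ball $\IB_2=\{|y|<2\}$
\[
 g_{\tau,r}=g^\tau_{ij}(ry)\,dy^idy^j,\qquad k_{\tau,r}=k^\tau_{ij}(ry)\,dy^idy^j.
\]
These tensors are smooth in $(r,\tau,y)$. Since the coordinates are normal, $g_{\tau,0}$ is Euclidean and $\partial_rg_{\tau,r}=0$ at $r=0$.

Let $\|\cdot\|$ be the norm of $\cC^{2,\frac12}(\IS^n)$. For $\|\varphi\|$ small, compute $H$ and $P$ for the graph $\{(1+\varphi(x))x:x\in\IS^n\}$ in $(\IB_2,g_{\tau,r},k_{\tau,r})$, using the outward normal. Regard them as functions of $x$ and set
\[
 E(r,\tau,\varphi)=H^2-r^2P^2-n^2 .
\]
The value of $E$ at $x$ is a smooth function of $r$, $\tau$ and the $2$-jet of $\varphi$ at $x$. Hence $E$ is a smooth map from a neighborhood of $0$ in $\R\times\R^{n+1}\times\cC^{2,\frac12}$ to $\cC^{0,\frac12}$. For $r>0$, the tensors $g_{\tau,r}$ and $k_{\tau,r}$ are the pullbacks of $r^{-2}g$ and $r^{-2}k$ under $y\mapsto F_\tau(ry)$. Thus $E(r,\tau,\varphi)=0$ says exactly that $H^2-P^2=n^2/r^2$ on the surface
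\[
 S_{\varphi,\tau,r}=\big\{F_\tau\big(r(1+\varphi(x))x\big):x\in\IS^n\big\}\subset(M,g,k).
\]

The linearization of $H^2$ at the Euclidean unit sphere is $L=-2n(\Delta_{\IS^n}+n)$. Its kernel $K$ consists of the linear functions, which we identify with covectors. Let $\pi$ be the $L^2$-projection onto $K$, and let $K^\bot=\{\varphi\in\cC^{2,\frac12}:\pi\varphi=0\}$. By Schauder theory,
\begin{equation}\label{iso}
 L:K^\bot\to\{f\in\cC^{0,\frac12}:\pi f=0\}\quad\text{is an isomorphism.}
\end{equation}
We write $f^*(x)=f(-x)$. The projection $\pi$ annihilates even functions, and $L^{-1}$ preserves parity.

\subsection{Sketch of the method}
In \cite{Ye,MP} the projections of $E=0$ to $K$ and to its complement are solved one after the other. The resulting surfaces foliate if their centers satisfy $|\tau'(0)|<1$, and $\tau'(0)$ is extracted from the terms of order $r^4$ in the equation. This requires the operators $H_{\varphi\varphi}$ and $H_{\varphi rr}$, the linearization of $P^2$, and the form of the leading term of $\varphi$. For $k=0$, Ye obtains $\tau'(0)=0$ from the parity of the individual terms. For general $k$, the computation in \cite{MP} leads to \eqref{small}.

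We never look at the terms of order $r^4$. We first remove the term of order $r^2$ for every center, by the leading part of the correction used in \cite{PX,Nar}. The whole equation can then be divided by $r^3$ and solved in one step. The equation is invariant under $(r,x)\mapsto(-r,-x)$, so its locally unique solution is invariant too, and $\tau$ is even. Dividing by the parameter, as in \cite{CR}, and deducing symmetry from uniqueness are both familiar from bifurcation theory. A radius ranging over a full neighborhood of $0$ already appears in \cite{Nar}.

\section{Construction of the STCMC Foliation}\label{sec:existence}

\begin{lemma}\label{expansion}
The map $E$ has the symmetry
\begin{equation}\label{symmetry}
 E(-r,\tau,\varphi^*)=E(r,\tau,\varphi)^*.
\end{equation}
Uniformly near $(0,0,0)$, it has the expansion
\begin{equation}\label{taylor}
 E(r,\tau,\varphi)=L\varphi-r^2a_\tau-r^3b_\tau+\cO(r^4+\|\varphi\|^2)\quad\text{in }\cC^{0,\frac12}.
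\end{equation}
Here $a_\tau$ is an even and $b_\tau$ an odd polynomial in $x$, both depend smoothly on $\tau$, and
\begin{equation}\label{projection}
 \pi b_\tau=\frac2{n+3}\,\AST(c(\tau)).
\end{equation}
\end{lemma}

\begin{proof}
The map $y\mapsto-y$ pulls $(g_{\tau,r},k_{\tau,r})$ back to $(g_{\tau,-r},k_{\tau,-r})$ and takes the graph of $\varphi^*$ to the graph of $\varphi$. This gives \eqref{symmetry}.

Since $\partial_rE=0$ at $r=0$, the difference $E(r,\tau,\varphi)-E(0,\tau,\varphi)$ is $r^2$ times a smooth map. Also $E(0,\tau,\varphi)=L\varphi+\cO(\|\varphi\|^2)$. Therefore
\[
 E(r,\tau,\varphi)=L\varphi+E(r,\tau,0)+\cO(r^2\|\varphi\|+\|\varphi\|^2),
\]
and for \eqref{taylor} it remains to expand $E(r,\tau,0)$. By smoothness we may assume $r>0$. Along the geodesic $\gamma(r)=F_\tau(rx)$, the geodesic spheres about $c(\tau)$ have the parallel normal $\gamma'$. They satisfy the Riccati equation $B'+B^2+\mathcal R=0$, where $\mathcal R=\mathrm{Rm}(\cdot,\gamma')\gamma'$. Comparing coefficients in a parallel frame gives the classical expansion
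\[
 rB=I-\tfrac13r^2\mathcal R(0)-\tfrac14r^3\mathcal R'(0)+\cO(r^4).
\]
Take the trace, square it, and subtract $r^2P^2=r^2(\tr k-k(\gamma',\gamma'))^2$. This yields \eqref{taylor} with
\begin{align*}
 a_\tau(x)&=\tfrac{2n}3\Ric(x,x)+(\tr k-k(x,x))^2,\\
 b_\tau(x)&=\tfrac n2\nabla_x\Ric(x,x)+\nabla_x(\tr k)^2-2\nabla_x(\tr k\cdot k)(x,x)+\nabla_x(k\otimes k)(x,x,x,x),
\end{align*}
where all tensors are evaluated at $c(\tau)$. The spherical averages in Lemma~\ref{moments} and the identity $2\diver\Ric=d\Sc$ give
\begin{align*}
 (n+3)\,\pi b_\tau&=n\,d\Sc+(n+1)\,d(\tr k)^2-4\diver(\tr k\cdot k)\\
 &\quad+\frac1{n+5}\Big[d\big((\tr k)^2+2|k|^2\big)+4\diver(\tr k\cdot k+2k^2)\Big]=2\AST.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{existence}
Let $p$ be a non-degenerate zero of $\AST$. Then there are $\delta>0$ and a smooth foliation $\cF=\{S_r:r\in(0,\delta)\}$, regularly centered at $p$, by spheres with $\sqrt{H^2-P^2}=n/r$ on $S_r$. Each $S_r$ is a normal graph over the geodesic sphere of radius $r$ about $p$.
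\end{theorem}

\begin{proof}\
\step{The surfaces.}
Since $a_\tau$ is even, $w_\tau=L^{-1}a_\tau\in K^\bot$ is defined and even. For $v\in K^\bot$ put
\[
 G(r,\tau,v)=r^{-3}E(r,\tau,r^2w_\tau+r^3v).
\]
By \eqref{taylor}, the smooth map $E(r,\tau,r^2w_\tau+r^3v)$ equals $r^3(Lv-b_\tau)+\cO(r^4)$. By Taylor's formula, $G$ therefore extends smoothly across $r=0$, with
\[
 G(0,\tau,v)=Lv-b_\tau .
\]
As $\AST(p)=0$, we have $\pi b_0=0$. So $v_0=L^{-1}b_0$ is defined and odd, and $G(0,0,v_0)=0$. The differential of $G$ in $(\tau,v)$ at this point is
\[
 \R^{n+1}\times K^\bot\to\cC^{0,\frac12},\qquad(\xi,u)\mapsto Lu-\xi^i\partial_{\tau^i}b_\tau|_{\tau=0}.
\]
By \eqref{projection} and $\AST(p)=0$, its projection to $K$ is $-\frac2{n+3}\nabla_\xi\AST(p)$, which is an invertible function of $\xi$. Together with \eqref{iso}, this shows that the differential is an isomorphism. By the implicit function theorem, the zeros of $G$ near $(0,0,v_0)$ form a single smooth curve $(r,\tau(r),v(r))$, $|r|<\delta$.

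Set $\varphi_r=r^2w_{\tau(r)}+r^3v(r)$. Elliptic regularity, applied to $E(r,\tau(r),\varphi_r)=0$ and to its derivatives in $r$, shows that $\varphi_r(x)$ is smooth in $(r,x)$. For $r>0$, the sphere $S_r=S_{\varphi_r,\tau(r),r}$ satisfies $\sqrt{H^2-P^2}=n/r$.

\step{The center is even in $r$.}
Since $w_\tau$ is even, \eqref{symmetry} gives
\[
 G(-r,\tau,-v^*)=-G(r,\tau,v)^*.
\]
Hence $(-r,\tau(r),-v(r)^*)$ is also a zero of $G$. For small $r$ it is close to $(0,0,v_0)$, because $v_0$ is odd, so it lies on the curve. Thus $\tau(-r)=\tau(r)$, and $\tau'(0)=0$.

\step{The foliation.}
In the normal coordinates $F_0$ at $p$, the sphere $S_r$ is parameterized by
\[
 \Phi(r,x)=F_0^{-1}\circ F_{\tau(r)}\big(r(1+\varphi_r(x))x\big).
\]
We have $\Phi(0,x)=0$ and $\partial_r\Phi(0,x)=\tau'(0)+x=x$. So $\Phi(r,x)=rx+r^2Z(r,x)$ with $Z$ smooth. The map
\[
 \Psi(y)=y+|y|^2Z(|y|,y/|y|),\qquad\Psi(0)=0,
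\]
is smooth away from $0$ and is of class $\cC^1$, with $D\Psi(y)=I+\cO(|y|)$. After decreasing $\delta$, it is a $\cC^1$ diffeomorphism from $\IB_\delta$ onto a neighborhood of $0$, and a smooth one away from $0$. Since $F_0\circ\Psi$ maps $\{|y|=r\}$ onto $S_r$, these spheres smoothly foliate a punctured neighborhood of $p$.

Finally, as $r\to0$, the maps $r^{-1}\Phi(r,\cdot)$ converge smoothly to the inclusion of $\IS^n$, and $g_{0,r}$ converges smoothly to the Euclidean metric. So for small $r$ the surface $F_0^{-1}(S_r)$ is a radial graph, which means that $S_r$ is a normal graph over the geodesic sphere of radius $r$ about $p$. Moreover $\sup_{S_r}|B|\cdot\diam S_r\to2\sqrt n$, which gives \eqref{regular} for $\delta$ small.
\end{proof}

\begin{remark}\
\begin{enum}
\item Taking $k=0$ gives a proof of Ye's existence theorem \cite{Ye}.
\item The scaling $(g,k)\mapsto(\lambda^2g,\lambda k)$ preserves STCMC surfaces and divides the left side of \eqref{small} by $\lambda$. So \eqref{small} can also be removed from the theorem of \cite{MP} after the fact. The gain here is that the computation behind \eqref{small} is not needed.
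\end{enum}
\end{remark}

\section{Uniqueness and nonexistence}\label{sec:unique}

We first show that small STCMC surfaces satisfying \eqref{regular} lie in the range where \eqref{taylor} applies. In \cite{MP} this is done with Alexandrov's theorem, an analysis of the sheets of a limit surface, and lemmas from \cite{Ye}. We use the integral argument of Montiel and Ros \cite{MR} instead. The underlying Heintze--Karcher inequality was applied to surfaces of almost constant mean curvature in \cite{CM}.

\begin{lemma}\label{round}
Let $\Sigma_j$ be STCMC surfaces that shrink to $p$ and satisfy \eqref{regular} with a fixed $\Lambda$. Along a subsequence, $\Sigma_j=S_{\varphi_j,\tau_j,r_j}$, where $r_j>0$, $\varphi_j\in K^\bot$, $E(r_j,\tau_j,\varphi_j)=0$, and $r_j+|\tau_j|+\|\varphi_j\|\to0$.
\end{lemma}

\begin{proof}\
\step{Rescaling.}
Let $d_j=\diam\Sigma_j$, choose a point $c(\sigma_j)\in\Sigma_j$, and consider $N_j=d_j^{-1}F_{\sigma_j}^{-1}(\Sigma_j)$ in $(\IB_2,g_{\sigma_j,d_j},k_{\sigma_j,d_j})$. On $N_j$ we have $|B|\leq\Lambda$, and $H^2-d_j^2P^2$ is constant. The surface touches the unit sphere from inside, and $H\geq n-o(1)$ at the point of contact. So for large $j$ the constant is positive, and we write it as $(nd_j/r_j)^2$ with $r_j>0$. By connectedness,
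\[
 H=\big((nd_j/r_j)^2+d_j^2P^2\big)^{1/2}\quad\text{on }N_j.
\]
Along a subsequence, $r_j/d_j\to\rho\in(0,1]$. By the bound on $B$, the $N_j$ are locally graphs over balls of a fixed size with bounded $\cC^2$ norm. Since $P$ depends only on position and normal, Schauder estimates bound all derivatives of these graphs uniformly in $j$.

\step{Roundness.}
In this step all quantities are Euclidean. We still have $H\to n/\rho$ uniformly. Let $\Omega_j\subset\IB_1$ be the region enclosed by $N_j$. Minkowski's formula and the divergence theorem give
\[
 n|N_j|=\int_{N_j}H\langle y,\nu\rangle=\frac{n(n+1)}\rho|\Omega_j|+o(1)|N_j|.
\]
Hence $|N_j|$ is bounded and $(n+1)|\Omega_j|=\rho|N_j|+o(1)$.

Let $\kappa\geq H/n$ be the largest of the principal curvatures $\kappa_i$. Every point of $\Omega_j$ has the form $y-t\nu(y)$, where $y$ is a nearest point of $N_j$ and $0<t\leq1/\kappa(y)$. For such $t$ the Jacobian $\prod_i(1-t\kappa_i)$ is at most $(1-tH/n)^n$. Integrating in $t$ gives
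\[
 (n+1)|\Omega_j|\leq\int_{N_j}\frac nH\,(1-f_j),\qquad f_j=\Big(1-\frac H{n\kappa}\Big)^{n+1}\geq0.
\]
It follows that $\int_{N_j}f_j\to0$. The $f_j$ are uniformly Lipschitz on the local graphs, so $f_j\to0$ uniformly. Thus all principal curvatures tend uniformly to $1/\rho$. In particular $N_j$ is strictly convex, and the inverse $Y_j:\IS^n\to N_j$ of its Gauss map satisfies $d(Y_j-\rho x)\to0$ uniformly. A subsequence of the $N_j$ therefore converges to a round sphere with radius $\rho$ and some center $z$. By the derivative bounds, the convergence is smooth.

\step{Choice of the center.}
For $|\eta|\leq\frac12$ put $\tau_{j,\eta}=\sigma_j+d_j(z-\rho\eta)$. The smooth map $(\sigma,\xi,y)\mapsto F_{\sigma+\xi}^{-1}(F_\sigma(y))$ vanishes when $\xi=y=0$, and its linearization at the origin is $y-\xi$. Hence
\[
 r_j^{-1}F_{\tau_{j,\eta}}^{-1}\big(F_{\sigma_j}(d_jy)\big)\to\eta+(y-z)/\rho\quad\text{smoothly in }(\eta,y).
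\]
So $\Sigma_j=S_{\varphi_{j,\eta},\tau_{j,\eta},r_j}$ for large $j$, where $\varphi_{j,\eta}$ converges smoothly, and uniformly in $\eta$, to the function describing the unit sphere about $\eta$. That function is
\[
 \langle\eta,x\rangle+\Big(\sqrt{1-|\eta|^2+\langle\eta,x\rangle^2}-1\Big),
\]
and the bracket is even in $x$. The continuous maps $\eta\mapsto\pi\varphi_{j,\eta}\in K\cong\R^{n+1}$ thus converge uniformly to the identity. By Brouwer's fixed point theorem they have zeros $\eta_j\to0$. Take $\tau_j=\tau_{j,\eta_j}$ and $\varphi_j=\varphi_{j,\eta_j}$. Since $H^2-P^2=n^2/r_j^2$ on $\Sigma_j$, we have $E(r_j,\tau_j,\varphi_j)=0$.
\end{proof}

\begin{theorem}\label{unique}
Let $p\in M$ and $\Lambda>0$. There is an open neighborhood $U_\Lambda$ of $p$ with the following properties.
\begin{enum}
\item If $\AST(p)\neq0$, then $U_\Lambda$ contains no STCMC surface satisfying \eqref{regular}.
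\item If $p$ is a non-degenerate zero of $\AST$, then every STCMC surface in $U_\Lambda$ satisfying \eqref{regular} is a leaf of the foliation $\cF$ of Theorem~\ref{existence}.
\end{enum}
\end{theorem}

\begin{proof}
Otherwise there are counterexamples $\Sigma_j$ shrinking to $p$, and we apply Lemma~\ref{round} to them. By \eqref{iso} and \eqref{taylor} we have $\|\varphi_j\|\leq C(r_j^2+\|\varphi_j\|^2)$, so $\|\varphi_j\|=\cO(r_j^2)$. Write $\varphi_j=r_j^2L^{-1}a_{\tau_j}+r_j^3v_j$ with $v_j\in K^\bot$. Then \eqref{taylor} becomes
\[
 Lv_j=b_{\tau_j}+\cO(r_j).
\]
Applying $\pi$ and letting $j\to\infty$ gives $\AST(p)=0$, a contradiction in case i). In case ii) it follows that $v_j\to L^{-1}b_0=v_0$. So for large $j$ the zero $(r_j,\tau_j,v_j)$ of $G$ lies on the curve found in the proof of Theorem~\ref{existence}. Then $\Sigma_j=S_{r_j}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of the nonexistence and uniqueness theorem]
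For concentrations both claims are contained in Theorem~\ref{unique}. Let $\cF_2$ be a regularly centered STCMC foliation of $W=U\setminus\{p\}$. We use Reeb's local stability theorem \cite[Section 2.3]{MM}: a compact leaf with finite holonomy has arbitrarily small neighborhoods that are unions of leaves. It applies to every leaf of $\cF_2$. Indeed, iterating a nontrivial increasing holonomy germ, or its inverse, would put infinitely many points of one compact leaf on a compact transversal.

Cover a small geodesic sphere about $p$ by finitely many such neighborhoods, each with compact closure in $W$. A leaf passing close enough to $p$ avoids them all, and so lies inside the sphere. Hence the leaves through points near $p$ lie in $U_\Lambda$. This proves i). In case ii) it shows that $S_r\in\cF_2$ for all small $r$.

Take $\delta$ so small that all leaves of $\cF$ lie in $U_{3\sqrt n}$ and satisfy \eqref{regular} strictly with the constant $3\sqrt n$. This choice does not depend on $\cF_2$. Let $s\leq\delta$ be maximal such that $S_r\in\cF_2$ for all $r<s$. If $s=\delta$, then $\cF_2$ extends $\cF$. Suppose that $s<\delta$ and that $S_s$ meets a leaf of $\cF_2$. By stability, every neighborhood of that leaf contains $S_r$ for all $r<s$ close to $s$, so the leaf equals $S_s$. Nearby leaves of $\cF_2$ then lie in $U_{3\sqrt n}$ and satisfy the same bound. By Theorem~\ref{unique} they belong to $\cF$, contrary to the maximality of $s$. So if $s<\delta$, then $S_s$ is disjoint from the connected set $W$, and $\cF_2=\{S_r:r<s\}$.
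\end{proof}

\appendix
\section{Spherical averages}

\begin{lemma}\label{moments}
Let $T$ be a symmetric $2$-tensor field. On the unit sphere of any tangent space,
\begin{align*}
 \pi\big(\nabla_xT(x,x)\big)&=\frac{d\tr T+2\diver T}{n+3},\\
 \pi\big(\nabla_x(T\otimes T)(x,x,x,x)\big)&=\frac{d\big((\tr T)^2+2|T|^2\big)+4\diver(\tr T\cdot T+2T^2)}{(n+3)(n+5)}.
\end{align*}
\end{lemma}

\begin{proof}
The $l$-th component of $\pi f$ is $n+1$ times the average of $fx^l$ over $\IS^n$. Integrating against a Gaussian in polar coordinates gives the standard formula for the average of $x^{i_1}\cdots x^{i_{2m}}$: it is the sum, over all pairings of the indices, of the products of Kronecker symbols, divided by $(n+1)(n+3)\cdots(n+2m-1)$. The pairings that join $l$ to the index of $\nabla$ give the differentials. There is one of these in the first formula and there are three in the second. The remaining two, respectively twelve, pairings give the divergences.
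\end{proof}

\end{document}
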